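\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]%
{\noindent\setcounter{equation}{0}{\it #1.}}{\hfill$\Box$\vspace{2ex}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\stm}[1]{\parbox{0.85\textwidth}{#1}}

\begin{document}

\title{Coloring Bull-Free Graphs with No Odd Hole\\ or No Large Stable Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the chromatic number of a (bull, odd hole)-free graph can be computed in polynomial time, and that the chromatic number of a bull-free graph with $n$ vertices and stability number $\alpha$ can be computed in time $f(\alpha)\,n^{O(1)}$. Both results hold for weighted graphs. As a consequence we classify, for every graph $H$ with no universal vertex, the complexity of coloring $H$-free graphs of bounded stability number.
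\end{abstract}

\section{Introduction}

To color a graph $G$ is to partition its vertices into stable sets, and the \textsc{Vertex Coloring} (VC) problem asks for the least possible number $\chi(G)$ of parts. The problem is $NP$-hard, and much work has gone into finding which forbidden induced subgraphs make it tractable. A graph is \emph{$(H_1,H_2)$-free} when neither $H_1$ nor $H_2$ is an induced subgraph of it. The case of one forbidden graph was settled by Kr\'al' et al.~\cite{KKTW}, while the classification for two forbidden graphs is incomplete; see the survey \cite{GJPS}.

Two polynomial cases are classical. One is the class of perfect graphs \cite{GLS}, which have no odd hole and no odd antihole. The other is the class of graphs with stability number at most~$2$, where coloring is a matching problem. Neither condition can be relaxed much, since VC is $NP$-hard for graphs with no odd hole and stability number at most~$3$ \cite{KKTW}. We study these two relaxations in the absence of the \emph{bull}, the graph formed by a triangle and two disjoint pendant edges. Excluding the bull alone does not help, because all triangle-free graphs are bull-free. Let $O_s$ be the edgeless graph on $s$ vertices.

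\begin{problem}\label{prob}
Is VC solvable in polynomial time for (bull, odd hole)-free graphs? Is it so for (bull, $O_s$)-free graphs when $s\ge 4$?
\end{problem}

To our knowledge both questions were open, the second one even for $s=4$. The closest results are the following. De Figueiredo and Maffray \cite{dFM} and Penev \cite{Pen} gave combinatorial algorithms for coloring bull-free perfect graphs. Karthick, Maffray and Pastor \cite{KMP} solved VC for ($P_5$, bull)-free graphs and (fork, bull)-free graphs, and Ho\`ang \cite{Hoa} solved it for (banner, odd hole)-free graphs. In a (bull, odd hole)-free graph, a maximum weight stable set can be found in polynomial time \cite{BM,TTV}, and $\binom{\omega+1}{2}$ colors suffice, where $\omega$ is the clique number \cite{CSi}. The stable set problem is fixed-parameter tractable in bull-free graphs \cite{TTV,PS}.

We work with the \textsc{Weighted Vertex Coloring} (WVC) problem. Here each vertex $v$ has an integer weight $w(v)\ge0$ and must receive $w(v)$ colors, and adjacent vertices must receive disjoint sets of colors. The least number of colors needed is $\chi_w(G)$. Running times are measured in terms of $N=|V(G)|+\sum_v w(v)$.

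Let $\alpha^*(G)$ be the largest stability number of a prime induced subgraph of $G$ that contains an odd hole, with $\alpha^*(G)=0$ if $G$ has no odd hole. (Prime graphs are defined in Section~\ref{sec:pre}.) Our main result answers both parts of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that WVC can be solved in time $f(\alpha^*(G))\,N^{O(1)}$ for every bull-free graph $G$. In particular, WVC can be solved in polynomial time for:
\begin{itemize}
\item (bull, odd hole)-free graphs;
\item (bull, $O_s$)-free graphs, for every fixed $s$, with an exponent independent of $s$.
\end{itemize}
\end{theorem}

The bull turns out to be the exact limit for the second statement, among graphs with no \emph{universal} vertex (a vertex adjacent to all others).

\begin{theorem}\label{thm:dich}
Let $H$ be a graph with no universal vertex. If $H$ is an induced subgraph of the bull, then VC is solvable in polynomial time for $(H,O_s)$-free graphs, for every $s$. Otherwise VC is $NP$-hard for $(H,O_6)$-free graphs.
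\end{theorem}

The proof of Theorem~\ref{thm:main} depends on Chudnovsky's decomposition of bull-free graphs \cite{Ch1,Ch2}. In Section~\ref{sec:non} we remove certain five-holes by deleting vertices and changing weights. In Section~\ref{sec:el} we contract homogeneous pairs and record three weights for each, as Thomass\'e, Trotignon and Vu\v{s}kovi\'c \cite{TTV} do for stable sets. In the main remaining case, the complement of the contracted graph has a bidirected analogue of a transitive orientation, which can be found by linear algebra. This turns coloring into a matching problem, in the manner of Fulkerson's proof of Dilworth's theorem \cite{Ful} and Fleiner's extension of that theorem to symmetric posets \cite{Fle}.

\section{Notation and preliminaries}\label{sec:pre}

Graphs are finite and simple, and $\ov G$ is the complement of $G$. We write $P_n$, $C_n$ and $K_n$ for the path, the cycle and the complete graph on $n$ vertices. A \emph{hole} is an induced cycle of length at least five, and an \emph{antihole} of $G$ is a hole of $\ov G$. The bull is self-complementary, so $\ov G$ is bull-free whenever $G$ is.

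Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside a set $S$ is a \emph{center} of $S$ if it is complete to $S$, and an \emph{anticenter} if it is anticomplete to $S$. A set $S$ with $1<|S|<|V(G)|$ is \emph{homogeneous} if every other vertex is a center or an anticenter of $S$. A graph with no homogeneous set is \emph{prime}.

A \emph{clique cover} of $(G,w)$ is a family of cliques, possibly repeated or empty, in which each vertex $v$ occurs at least $w(v)$ times. Its least size is $\theta_w(G)=\chi_w(\ov G)$. We abbreviate $\chi_w(G[S])$ to $\chi_w(S)$, and likewise for $\theta_w$.

A graph is perfect exactly when it has no odd hole and no odd antihole \cite{SPGT}, and this can be tested in polynomial time \cite{rec}. In a perfect graph, $\theta_w$ equals the maximum weight of a stable set, and optimal weighted colorings and clique covers can be found in polynomial time \cite{GLS}.

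Replacing a homogeneous set $S$ with one of its vertices, of weight $\chi_w(S)$, does not change $\chi_w(G)$. We call this \emph{shrinking} $S$. Shrinking minimal homogeneous sets reduces WVC to at most $|V(G)|$ instances on prime induced subgraphs, each of size at most $N$; see \cite{ML}. We also need the following case of the known formula for weighted odd holes.

\begin{lemma}[see \cite{KMP}]\label{lem:c5}
A weighted $C_5$ is $k$-colorable if and only if the two ends of each edge have total weight at most $k$, and all five vertices have total weight at most $2k$.
\end{lemma}

\begin{theorem}[Chudnovsky and Safra {\cite[1.4]{CS}}]\label{thm:cs}
In a prime bull-free graph, no odd hole or odd antihole has both a center and an anticenter. Hence every set with a center and an anticenter induces a perfect graph.
\end{theorem}

A graph is \emph{elementary} if no induced $P_4$ has both a center and an anticenter. This property is invariant under complementation. A vertex outside a five-hole is a \emph{leaf} of it if it has exactly one neighbor on it, and a \emph{star} if it has exactly four. The next result is \cite[5.2]{Ch1}, in the form recorded in \cite[Section~7.3]{CCDO}; the exceptional class $\mathcal T_0$ appearing there has only members with at most eight vertices.

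\begin{theorem}[Chudnovsky]\label{thm:ch1}
Every prime bull-free graph with more than eight vertices is elementary or contains a five-hole that has a leaf and a star.
\end{theorem}

The structure of elementary graphs is stated in terms of trigraphs. In a \emph{trigraph}, each pair of vertices is \emph{strongly adjacent}, \emph{strongly antiadjacent} or \emph{switchable}, and each vertex lies in at most one switchable pair. A switchable pair counts both as \emph{adjacent} and as \emph{antiadjacent}. Neighbors, cliques and triangles refer to adjacent pairs. With the words ``strong'' or ``strongly'', switchable pairs are not allowed. A graph is a trigraph with no switchable pair.

The complement of a trigraph exchanges the two strong relations. A \emph{realization} is a graph obtained by turning each switchable pair into an edge or a non-edge. A trigraph is bull-free, or elementary, if all its realizations are.

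A vertex outside a set $S$ is \emph{uniform} on $S$ if it is strongly complete or strongly anticomplete to $S$. A set $S$ with $1<|S|<|V(T)|$ is homogeneous in a trigraph $T$ if every other vertex is uniform on it. A \emph{proper homogeneous pair} is a pair $(A,B)$ of disjoint non-empty sets such that:
\begin{itemize}
\item there are at least three vertices in $A\cup B$ and at least three outside it;
\item $A$ is neither strongly complete nor strongly anticomplete to $B$;
\item every vertex outside $A\cup B$ is uniform on $A$ and uniform on $B$;
\item some vertex outside $A\cup B$ has neighbors in $A$ and none in $B$, and another has neighbors in $B$ and none in $A$.
\end{itemize}
If such a pair exists, one can be found in polynomial time \cite[Section~4]{TTV}.

We use only the following properties of Chudnovsky's class $\mathcal T_1$. The vertex set of a trigraph in $\mathcal T_1$ can be partitioned into a set $X$ containing no triangle and some strong cliques that are pairwise strongly anticomplete. For each such clique $K$ there are an ordering $v_1,\dots,v_r$ of $K$ and disjoint strongly stable sets $A_K,B_K\subseteq X$, whose union contains every vertex of $X$ with a neighbor in $K$, such that:
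\begin{itemize}
\item[(a)] If $a\in A_K$ is adjacent to $v_j$, then $a$ is strongly adjacent to $v_1,\dots,v_{j-1}$. If $b\in B_K$ is adjacent to $v_j$, then $b$ is strongly adjacent to $v_{j+1},\dots,v_r$.
\item[(b)] If $a\in A_K$ and $b\in B_K$ have a common neighbor in $K$, then either they are strongly adjacent, or $ab$ is switchable and $|K|=|A_K|=|B_K|=1$.
\end{itemize}
Conditions (a) and (b) come from the definition of a clique connector in \cite{Ch2}; see also \cite{TTV,PS}.

\begin{theorem}[Chudnovsky \cite{Ch2}]\label{thm:ch2}
Every elementary bull-free trigraph $T$ satisfies one of the following:
\begin{itemize}
\item[(i)] $T$ has at most eight vertices;
\item[(ii)] $T$ has a homogeneous set or a proper homogeneous pair;
\item[(iii)] $T$ has two vertices such that every other vertex is strongly adjacent to one of them and strongly antiadjacent to the other;
\item[(iv)] $T$ or $\ov T$ belongs to $\mathcal T_1$.
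\end{itemize}
\end{theorem}

This is a weak form of the decomposition theorem for elementary trigraphs. The homogeneous pairs of types one and two in the original statement are proper, and its class $\mathcal T_2$ is covered by the outcomes above; see \cite[Section~2]{TTV}.

\section{WVC for non-elementary bull-free graphs}\label{sec:non}

This section is devoted to the following reduction.

\begin{theorem}\label{thm:red}
Let $G$ be a prime non-elementary bull-free graph with more than eight vertices. Given weights $w$ and an integer $k$, one can find in polynomial time a prime induced subgraph $G'\neq G$ and weights $w'$ such that $\chi_w(G)\le k$ if and only if $\chi_{w'}(G')\le k$.
\end{theorem}

We begin with a structural lemma. A \emph{handle} of $G$ is an induced path $P=a_1$-$b_1$-$b_2$-$a_2$ such that the other vertices can be partitioned into non-empty sets $C,E,F$ as follows:
\begin{itemize}
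\item[(H1)] $C$ is complete to $\{a_1,a_2\}$ and anticomplete to $\{b_1,b_2\}$, $E$ is complete to $P$, and $F$ is anticomplete to $P$;
\item[(H2)] $C$ is anticomplete to $E$, and every vertex of $F$ with a neighbor in $E$ is complete to $C$.
\end{itemize}
The part of the next lemma that gives (H1) is essentially \cite[4.1]{Ch1}.

\begin{lemma}\label{lem:handle}
If a prime bull-free graph $G$ contains a five-hole that has a leaf and a star, then $G$ or $\ov G$ has a handle.
\end{lemma}
\begin{proof}
Let $v$ be a vertex of a five-hole $Q$. A \emph{clone} of $v$ is a vertex outside $Q$ with the same neighbors as $v$ in $Q\sm v$. If a vertex outside $Q$ has two or three neighbors on $Q$ and is not a clone, then it is adjacent to exactly the two inner vertices of some $P_4$ of $Q$, which gives a bull. So each vertex outside $Q$ is a center, an anticenter, a leaf, a star or a clone.

For the next two claims, let $Q=c$-$a_1$-$b_1$-$b_2$-$a_2$-$c$ be any five-hole with a star $e$ and a leaf $f$, labeled so that $e$ is not adjacent to $c$.
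\begin{equation}\label{h1}
\stm{The neighbor of $f$ on $Q$ is $c$.}
\end{equation}
Proof: Otherwise, by symmetry and complementation, we may assume that it is $a_1$. Then $\{f,a_1,e,c,b_2\}$ induces a bull if $e$ and $f$ are adjacent, and $\{e,a_1,b_1,f,a_2\}$ induces a bull if they are not.
\begin{equation}\label{h2}
\stm{Every clone $x$ of a vertex of $Q\sm c$ is adjacent to $e$ and not to $f$.}
\end{equation}
Proof: By symmetry and complementation we may assume that $x$ is a clone of $a_1$. It is not adjacent to $f$, because of $\{f,x,c,b_1,a_2\}$. Suppose that $x$ is not adjacent to $e$. Then $x$ is adjacent to $a_1$, because of $\{e,a_1,b_1,x,a_2\}$, and $e$ is not adjacent to $f$, because of $\{e,b_1,b_2,x,f\}$. Now $\{x,a_1,c,e,f\}$ induces a bull, a contradiction.

\medskip
Fix $Q$, $e$ and $f$ as above, and let $P=Q\sm c$.
\begin{equation}\label{h3}
\stm{No vertex of $P$ has a clone.}
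\end{equation}
Proof: Suppose that $v\in P$ has a clone, and let $Z$ consist of $v$ and its clones. For $z\in Z$, let $Q_z$ be the hole with $z$ in place of $v$. By (\ref{h2}), $e$ is a star and $f$ is a leaf of each $Q_z$. As $G$ is prime, some $y\notin Z$ has a neighbor $z$ and a non-neighbor $z'$ in $Z$. Clearly $y\notin Q$. Let $y$ have $j$ neighbors on $Q_{z'}$, and so $j+1$ on $Q_z$. The values $j=0$ and $j=4$ contradict (\ref{h1}), applied to $Q_z$ and $Q_{z'}$ respectively. The values $j=1$ and $j=3$ contradict (\ref{h2}), applied to $Q_{z'}$ and $Q_z$ respectively. If $j=2$, then $y$ is a clone for both holes, which forces $y\in Z$. This proves (\ref{h3}).

\medskip
By (\ref{h1}), all leaves of $Q$ are adjacent to $c$ and no star is. Together with (\ref{h3}), this gives a partition satisfying (H1), with $c\in C$, $e\in E$ and $f\in F$.

Each vertex of $C$ forms a five-hole with $P$. By Theorem~\ref{thm:cs}, it is therefore anticomplete to $E$ or complete to $F$. Two adjacent vertices of $C$ have the same neighbors in $F$, since a vertex of $F$ adjacent to just one of them would form a bull with them, $a_1$ and $b_1$. By complementation, two non-adjacent vertices of $C$ have the same neighbors in $E$.

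If one vertex of $C$ had a neighbor in $E$ and one had a non-neighbor in $F$, they would differ both on $E$ and on $F$, which is impossible. So $C$ is anticomplete to $E$ or complete to $F$. Complementation preserves (H1), with $E$ and $F$ exchanged, so we may assume the former. Finally, if $f'\in F$ has a neighbor $e'\in E$ and a non-neighbor $c'\in C$, then $\{e',a_1,b_1,c',f'\}$ induces a bull. Hence (H2) holds.
\end{proof}

As the handle may lie in $G$ or in $\ov G$, we need one reduction for colorings and one for clique covers. In both lemmas, $W$ is the total weight of the handle $P$.

\begin{lemma}\label{lem:col}
Let $P$ be a handle of $G$. Put $\eps=\chi_w(E)$, $\Omega=\chi_w(P)$ and $\mu=\max\{w(a_1),w(a_2)\}$. Let $G'=G\sm\{b_1,a_2\}$, with
\[
w'(b_2)=\Omega,\qquad w'(a_1)=\max\{\mu,\ W+\eps-k\},
\]
and all other weights unchanged. Then $\chi_w(G)\le k$ if and only if $\chi_{w'}(G')\le k$.
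\end{lemma}
\begin{proof}
Consider a $k$-coloring of $G\sm P$ that uses $x$ colors on $E$ and $y$ colors on $C\cup E$. There remain $k-x$ colors for $P$, of which $y-x$ are forbidden on $a_1$ and $a_2$. Apply Lemma~\ref{lem:c5} to $P$ and a fifth vertex of weight $y-x$. It shows that the coloring extends to $G$ if and only if
\begin{equation}\label{c1}
x+\Omega\le k,\qquad y+\mu\le k,\qquad x+y+W\le 2k.
\end{equation}
Since $a_1$ and $b_2$ are not adjacent, the coloring extends to $G'$ if and only if
\begin{equation}\label{c2}
x+\Omega\le k,\qquad y+\mu\le k,\qquad \eps+y+W\le 2k.
\end{equation}
We have $\eps\le x$, so (\ref{c1}) implies (\ref{c2}).

Conversely, suppose that (\ref{c2}) holds, and let $\Gamma$ be the set of colors used on $C$. By (H2), no color of $\Gamma$ appears on a vertex of $C\cup F$ with a neighbor in $E$.

If $|\Gamma|\ge\eps$, recolor $E$ with $\eps$ colors from $\Gamma$. Then $x=\eps$ and $y$ has not increased, so (\ref{c1}) holds.

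If $|\Gamma|<\eps$, then $|\Gamma|<x$. While some color of $\Gamma$ is missing from $E$, substitute it, on $E$ only, for a color of $E$ that is not in $\Gamma$. This keeps $x$ unchanged and ends with $y=x$. Now (\ref{c1}) follows from $x+\Omega\le k$, because $\mu\le\Omega$ and $W\le2\Omega$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $P$ be a handle of $G$. Given $\eps=\theta_w(E)$, one can find in polynomial time a graph $G'\in\{G\sm\{b_1,a_2\},\ G\sm E\}$ and weights $w'$ such that $\theta_{w'}(G')=\theta_w(G)$.
\end{lemma}
\begin{proof}
This time put $\mu=\max\{w(b_1),w(b_2)\}$ and
\[
\Omega=\theta_w(P)=\max\{w(a_1)+w(a_2),\ w(a_1)+w(b_2),\ w(a_2)+w(b_1)\}.
\]
Note that $\mu\le\Omega$, $W\le2\Omega$ and $W\le\Omega+2\mu$.

If a clique meets $P$, then the rest of it lies in $E$ or in $C$. Take a clique cover of $G\sm P$, and \emph{mark} $x$ members contained in $E$ and $p$ other members contained in $C$. Apply Lemma~\ref{lem:c5} to the complement of the five-hole formed by $P$ and a vertex of weight $p$. It shows that the marked members can be extended to cover $P$ if and only if
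\begin{equation}\label{v1}
x+p\ge\Omega,\qquad x\ge\mu,\qquad 2x+p\ge W.
\end{equation}
(A marked empty member is counted in $x$.) So $\theta_w(G)$ is the least size of a marked cover satisfying (\ref{v1}). Among those of least size, choose one with $x$ maximum. We claim that
\begin{equation}\label{v2}
x\ge\min\{\eps,\Omega\}.
\end{equation}
Proof: Suppose not. Since $x<\Omega$, one of the $p$ marked members $R\subseteq C$ exists. Since $x<\eps$, some unmarked member $Q$ meets $E$. By (H2), $(Q\sm E)\cup R$ is a clique. Replace $Q$ and $R$ with this clique, unmarked, and $Q\cap E$, marked. The new values $(x+1,p-1)$ satisfy (\ref{v1}), contrary to the choice of $x$.

\medskip
Suppose that $\eps\ge\Omega$. The inequality $x\ge\Omega$ implies (\ref{v1}), so by (\ref{v2}) it can replace (\ref{v1}) without changing the optimum. Hence we can take $G'=G\sm\{b_1,a_2\}$, with $w'(b_2)=\Omega$, $w'(a_1)=0$ and the other weights unchanged.

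Now suppose that $\eps<\Omega$. Let $m=\max\{\mu,\eps\}$ and $W'=\max\{W,\Omega+m\}$. Take $G'=G\sm E$, and change the weights on $P$ to
\[
w'(a_1)=w'(b_1)=m,\qquad w'(a_2)=\Omega-m,\qquad w'(b_2)=W'-\Omega-m.
\]
The bounds on $W$ give $0\le w'(b_2)\le\min\{m,\Omega-m\}$. So the parameters $\Omega,\mu,W$ become $\Omega,m,W'$. Since $x+p\ge\Omega$ and $x\ge m$ imply $2x+p\ge\Omega+m$, condition (\ref{v1}) for $w'$ is equivalent to condition (\ref{v1}) for $w$ together with $x\ge\eps$.

By (\ref{v2}), deleting $E$ from our optimal marked cover shows that $\theta_{w'}(G')\le\theta_w(G)$. Conversely, a marked cover for $G'$ has $x\ge\eps$ marked empty members, and we can fill them with a clique cover of $E$. Hence equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By Theorem~\ref{thm:ch1} and Lemma~\ref{lem:handle}, some $J\in\{G,\ov G\}$ has a handle, which we find by trying all sets of four vertices. The set $E$ has a center and an anticenter, so by Theorem~\ref{thm:cs} we can compute $\eps$. Apply Lemma~\ref{lem:col} if $J=G$, and Lemma~\ref{lem:cov} if $J=\ov G$.

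We check that the resulting induced subgraph $J'$ of $J$ is connected and has a connected complement. Recall that $J$ is connected, being prime.
\begin{itemize}
\item Let $J'=J\sm\{b_1,a_2\}$. The remaining neighbors of the deleted vertices lie in the connected set $\{a_1,b_2\}\cup C\cup E$, so $J'$ is connected. In $\ov{J'}$, the vertex $b_2$ is complete to $\{a_1\}\cup C\cup F$, and $C$ is complete to $E$.
\item Let $J'=J\sm E$. Every remaining neighbor of a deleted vertex lies in $P$ or is complete to $C$, and $P\cup C$ is connected, so $J'$ is connected. In $\ov{J'}$, the set $P$ is connected and $b_1$ is complete to $C\cup F$.
\end{itemize}

Therefore every homogeneous set of $J'$ has a center and an anticenter. By Theorem~\ref{thm:cs} applied to $G$, it induces a perfect graph, so we can shrink it in polynomial time. Shrinking again leaves an induced subgraph that is connected and has a connected complement. We repeat this until the graph is prime.
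\end{proof}

\section{WVC for elementary bull-free graphs}\label{sec:el}

It is convenient here to pass to the complement and work with clique covers. We first show that the inside of a proper homogeneous pair is perfect.

\begin{lemma}\label{lem:perf}
Let $J$ be an elementary bull-free graph with two vertices $c,d$ such that every other vertex is adjacent to exactly one of them. Then $J$ is perfect, and it remains so if the edge $cd$, when present, is deleted.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the sets of the other vertices adjacent to $c$ and to $d$ respectively. Each has a center and an anticenter, so neither contains an induced $P_4$. Let $Q$ be an odd hole or odd antihole in either of the two graphs. Any two vertices of $Q$ have a common neighbor or a common non-neighbor, so $Q$ does not contain both $c$ and $d$. Thus $Q$ is induced in $J$. By complementation and symmetry, we may assume that $Q$ is a hole and $d\notin Q$.

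If $c\in Q$, then $Q$ consists of $c$, two vertices of $A$, and a path in $B$ with an even number of vertices. This path has exactly two vertices, and so $(Q\sm c)\cup\{d\}$ induces a bull.

If $c\notin Q$, then $Q$ splits into an even number of paths lying alternately in $A$ and in $B$. As $Q$ is odd, one of them has an even number of vertices, hence two. These two vertices, their two other neighbors on $Q$, and one of $c,d$ induce a bull.
\end{proof}

\begin{lemma}\label{lem:once}
Let $(A,B)$ be a proper homogeneous pair in an elementary bull-free graph. Then every odd hole or odd antihole $Q$ has at most one vertex in $A$ and at most one in $B$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is a hole. Suppose that $|Q\cap A|\ge2$, and let $R=Q\sm(A\cup B)$. By Lemma~\ref{lem:perf}, $R$ is not empty. Some $r\in R$ has two neighbors in $Q\cap A$ or two in $Q\cap B$. Indeed, otherwise $R$ is anticomplete to $A$, and $Q\cap B$ is a single vertex that separates $R$ from $Q\cap A$ in the cycle $Q$.

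Exchanging $A$ and $B$ if necessary, we may thus assume that $Q\cap A$ consists of the two neighbors $x,y$ of $r$. Let $x',y'$ be the other neighbors of $x,y$ on $Q$. Each is adjacent to just one of $x,y$, so both lie in $B$, and $r$ is anticomplete to $B$. A vertex of $R$ with a neighbor in $B$ would be adjacent to both $x'$ and $y'$, and $Q$ would have length six. Hence the path $Q\sm\{r,x,y\}$ lies in $B$. Then $Q\subseteq A\cup B\cup\{r\}$, contrary to Lemma~\ref{lem:perf}.
\end{proof}

Let $G$ be a prime elementary bull-free graph. We build a trigraph $T$ whose vertices $v$ stand for the parts $V_v$ of a partition of $V(G)$, called \emph{bags}. Two vertices of $T$ are strongly adjacent if their bags are complete to each other, strongly antiadjacent if their bags are anticomplete, and switchable otherwise. Start with one-vertex bags. While $T$ has a proper homogeneous pair $(A,B)$, merge the bags of $A$ into one bag and those of $B$ into another. We call the final trigraph a \emph{quotient} of $G$.

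No switchable pair has exactly one vertex in $A\cup B$, so the switchable pairs stay disjoint. At every stage, the bags of a switchable pair form a proper homogeneous pair of $G$, and all other bags have one vertex. Every realization of $T$ is isomorphic to an induced subgraph of $G$, so $T$ is bull-free and elementary. Moreover $T$ has no homogeneous set, since the union of its bags would be homogeneous in $G$.

Given weights $w$ on $G$, define for each vertex $v$ and each switchable pair $ab$ of $T$
\[
t(v)=\theta_w(V_v),\qquad u(ab)=t(a)+t(b)-\theta_w(V_a\cup V_b).
\]
By Lemma~\ref{lem:perf} these numbers can be computed in polynomial time. They satisfy $0\le u(ab)\le\min\{t(a),t(b)\}$. A \emph{$(t,u)$-cover} is a family of cliques of $T$ such that each vertex $v$ lies in exactly $t(v)$ members, and each switchable pair $ab$ is contained in at most $u(ab)$ members.

\begin{lemma}\label{lem:quot}
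The least size of a $(t,u)$-cover is $\theta_w(G)$.
\end{lemma}
\begin{proof}
Take a clique cover of $G$, and replace each member with the set of bags that it meets. Each $v$ then occurs at least $t(v)$ times. Delete the surplus occurrences; for a switchable pair $ab$, delete from members containing both $a$ and $b$ whenever possible. Suppose that $m>0$ members still contain both. Then the number of members that meet $\{a,b\}$ has not changed. Hence $t(a)+t(b)-m\ge\theta_w(V_a\cup V_b)$, that is, $m\le u(ab)$.

Conversely, take a $(t,u)$-cover, and let a switchable pair $ab$ be contained in $m$ members. Add to $G[V_a\cup V_b]$ two non-adjacent vertices $c$ and $d$, with neighborhoods $V_a$ and $V_b$, and with weights $t(a)-m$ and $t(b)-m$. This graph is perfect by Lemma~\ref{lem:perf}. Each of its stable sets lies in one of $V_a\cup V_b$, $V_b\cup\{c\}$, $V_a\cup\{d\}$ and $\{c,d\}$, and so has weight at most $t(a)+t(b)-m$.

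It follows that $V_a\cup V_b$ has a clique cover made of $t(a)-m$ cliques inside $V_a$, $t(b)-m$ cliques inside $V_b$, and $m$ further cliques. Substitute them for the occurrences of $a$ alone, of $b$ alone, and of the pair $ab$. Doing so for all switchable pairs gives a clique cover of $G$ of the same size.
\end{proof}

We now introduce the orientations. An \emph{ear} of a trigraph is a vertex whose neighborhood is exactly a switchable pair. Suppose that a sign $\sigma(v,x)\in\{0,1\}$ is given for every ordered pair of adjacent vertices; no relation between $\sigma(v,x)$ and $\sigma(x,v)$ is required. Call $v$ a \emph{middle} of a triangle $vxy$ if $\sigma(v,x)\ne\sigma(v,y)$. We say that $\sigma$ is a \emph{signing} if:
\begin{itemize}
\item[(S1)] $\sigma(v,x)=\sigma(v,y)$ whenever $x$ and $y$ are antiadjacent neighbors of $v$;
\item[(S2)] every triangle that contains no ear has an odd number of middles.
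\end{itemize}
These are linear equations modulo~$2$. So in polynomial time we can find a signing or determine that there is none. In particular, we never have to recognize the class $\mathcal T_1$.

\begin{lemma}\label{lem:sign}
Every trigraph in $\mathcal T_1$ has a signing.
\end{lemma}
\begin{proof}
Set $\sigma(v,\cdot)=0$ for all $v\in X$. Let $K=\{v_1,\dots,v_r\}$ be one of the cliques. If the second alternative in (b) occurs, then $v_1$ is an ear, and we set $\sigma(v_1,\cdot)=0$. Otherwise, for each neighbor $x$ of $v_j$, set
\[
\sigma(v_j,x)=\begin{cases}
0&\text{if } x\in B_K\cup\{v_1,\dots,v_{j-1}\},\\
1&\text{if } x\in A_K\cup\{v_{j+1},\dots,v_r\}.
\end{cases}
\]
By (a) and (b), two neighbors of $v_j$ with different signs are strongly adjacent. This is (S1).

A triangle with no ear meets exactly one of the cliques $K$. It has one of the forms $v_iv_jv_l$, $v_iv_ja$, $bv_jv_l$ and $bv_ja$, where $i<j<l$, $a\in A_K$ and $b\in B_K$. In each case $v_j$ is its only middle.
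\end{proof}

\begin{theorem}\label{thm:match}
Let $G$ be a prime elementary bull-free graph, and let $T$ be a quotient of $G$ with at least four vertices. If $T$ has a signing $\sigma$, then $\theta_w(G)$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
We establish four claims and then reduce the problem to matching.
\begin{equation}\label{m1}
\stm{Every triangle of $T$ has at most one middle.}
\end{equation}
Proof: Let $z$ be an ear, with neighbors $a,b$. By (S1), $z$ is not a middle of $zab$. Since the pair $(V_a,V_b)$ is proper, $a$ has a neighbor $c\neq b$ that is strongly antiadjacent to $b$. Then $c$ is also antiadjacent to $z$, and (S1) gives $\sigma(a,z)=\sigma(a,c)=\sigma(a,b)$. So $a$ is not a middle, and similarly $b$ is not. Together with (S2), this shows that a triangle with two middles has three. Call such a triangle \emph{cyclic}. By (S1), it is a strong clique.

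We make the following observation. Let $xbc$ be cyclic, and let $y\notin\{x,b,c\}$ be adjacent to $b$ and antiadjacent to $x$. Then $ybc$ is cyclic. Indeed, $\sigma(b,y)=\sigma(b,x)\ne\sigma(b,c)$, so $y$ is adjacent to $c$; and then $\sigma(c,y)=\sigma(c,x)\ne\sigma(c,b)$.

Suppose now that $abc$ is cyclic, and let $Z$ be the set of all $x$ such that $xbc$ is cyclic. Let $y\notin Z\cup\{b,c\}$ have a neighbor $x\in Z$. Since $\sigma(x,b)\ne\sigma(x,c)$, (S1) implies that $y$ is adjacent to $b$ or $c$. By the observation, $y$ is strongly complete to $Z$. As $T$ has no homogeneous set, we obtain $Z=\{a\}$.

By the observation again, every vertex outside $\{a,b,c\}$ that is adjacent to $b$ or $c$ is strongly adjacent to $a$. The same holds with $a,b,c$ permuted. So $\{a,b,c\}$ is a homogeneous set, a contradiction. This proves (\ref{m1}).

\medskip
A \emph{chain} is a sequence $x_1,\dots,x_m$ of vertices in which consecutive terms are adjacent and $\sigma(x_i,x_{i-1})\ne\sigma(x_i,x_{i+1})$ for $1<i<m$.
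\begin{equation}\label{m2}
\stm{Non-consecutive terms of a chain are distinct and strongly adjacent.}
\end{equation}
Proof: The terms $x_{i-1}$ and $x_{i+1}$ are distinct, and they are strongly adjacent by (S1). By (\ref{m1}), $x_i$ is the only middle of $x_{i-1}x_ix_{i+1}$. Hence deleting $x_i$ leaves a chain, and (\ref{m2}) follows by induction.
\begin{equation}\label{m3}
\stm{If no triangle of a clique contains an ear, then the clique can be ordered as a chain.}
\end{equation}
Proof: Each triangle of the clique has exactly one middle. It suffices to show how to add a further vertex $y$ of the clique to a chain $x_1,\dots,x_m$ with $m\ge2$. Let $i$ be the least index such that $i=m$ or $\sigma(x_i,y)\ne\sigma(x_i,x_{i+1})$. If $i=1$, put $y$ first. Otherwise $x_{i-1}$ is not the middle of $x_{i-1}x_iy$. If the middle is $y$, insert $y$ between $x_{i-1}$ and $x_i$. If it is $x_i$, then the choice of $i$ forces $i=m$, and we put $y$ last.
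\begin{equation}\label{m4}
\stm{Let $z$ be an ear with neighbors $a,b$. If $t(z)>0$ and $u(ab)>0$, then $\{z,a,b\}$ is a member of some smallest $(t,u)$-cover.}
\end{equation}
Proof: In a smallest cover, take a member $Q$ containing $z$, so that $Q\subseteq\{z,a,b\}$. Suppose that $Q\neq\{z,a,b\}$. If some member contains both $a$ and $b$, move the vertices missing from $Q$ out of that member and into $Q$. If no member does, take the missing vertices from any members containing them; these exist because $t(a),t(b)\ge u(ab)>0$. In both cases we still have a $(t,u)$-cover.

\medskip
Whenever (\ref{m4}) applies, set the clique $\{z,a,b\}$ aside and decrease $t(z)$, $t(a)$, $t(b)$ and $u(ab)$ by one. This decreases the least size of a cover by exactly one, and it preserves the inequality $u(ab)\le\min\{t(a),t(b)\}$. So we may assume that (\ref{m4}) no longer applies. Then (\ref{m3}) applies to every member of every $(t,u)$-cover.

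Define a graph $M$ with two nodes $v^0,v^1$ for each vertex $v$ of $T$. For each adjacent pair $xy$ of $T$, join $x^{\sigma(x,y)}$ to $y^{\sigma(y,x)}$. Let $\nu$ be the largest size of a multiset of edges of $M$ that meets each node $v^i$ at most $t(v)$ times, and that uses the edge of each switchable pair $ab$ at most $u(ab)$ times. This is a capacitated $b$-matching problem, so $\nu$ can be computed in polynomial time \cite[Chapter~32]{Sch}. Put $\tau=\sum_v t(v)$. By Lemma~\ref{lem:quot}, it remains to show that the least size of a $(t,u)$-cover is $\tau-\nu$.

Given a cover with $q$ non-empty members, order each member as a chain. The consecutive pairs form an admissible multiset of $\tau-q$ edges. Hence $q\ge\tau-\nu$.

Conversely, take an admissible multiset of $\nu$ edges. Make $t(v)$ copies of each vertex $v$. Distribute the ends of the edges so that each copy receives at most one end at $v^0$ and at most one at $v^1$. The copies now form disjoint paths and cycles, and following any of them gives a chain. By (\ref{m2}) a chain repeats no vertex, so there is no cycle, and there are exactly $\tau-\nu$ paths. By (\ref{m2}) again, each path is a clique of $T$, and it contains a switchable pair only if it uses the corresponding edge. So the paths form a $(t,u)$-cover.
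\end{proof}

\section{WVC for (bull, odd hole)-free graphs and (bull, $O_s$)-free graphs}

We now show that an imperfect graph not handled by Theorem~\ref{thm:match} has a small quotient. Note that if $T$ is a quotient of $G$, then $\ov T$ is a quotient of $\ov G$.

\begin{theorem}\label{thm:str}
Let $G$ be a prime elementary bull-free graph with stability number $s$, and let $T$ be a quotient of $G$. Then one of the following holds:
\begin{itemize}
\item $G$ is perfect;
\item $T$ has at most eight vertices;
\item $\ov T$ has a signing;
\item $G$ contains an odd hole, and $T$ has $O(s^3)$ vertices.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that the first three statements fail. Then $G$ contains an odd hole or odd antihole $Q$. By Lemma~\ref{lem:once}, $Q$ meets each bag at most once, so it is an induced subgraph of some realization of $T$. By Lemma~\ref{lem:perf}, outcome (iii) of Theorem~\ref{thm:ch2} does not hold. Neither do (i) and (ii), and $\ov T\notin\mathcal T_1$ by Lemma~\ref{lem:sign}. Hence $T\in\mathcal T_1$, and $T$ has a signing.

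Suppose that $Q$ is an antihole of length at least seven. For each $v\in Q$, the neighbors of $v$ in $Q$ induce the complement of a path, so by (S1) they all have the same sign at $v$. Thus no triangle of $Q$ has a middle. But $Q$ contains a triangle and no ear, which contradicts (S2). So $Q$ is an odd hole.

The bound on $T$ is a rough form of a count in \cite{TTV,PS}. Take the partition given by $T\in\mathcal T_1$, and any realization of $T$. In it, $X$ induces a triangle-free graph with stability number at most $s$. This graph has maximum degree at most $s$, so $|X|\le s(s+1)$. There are at most $s$ cliques in the partition. Let $K=\{v_1,\dots,v_r\}$ be one of them. No set $\{v_i,v_{i+1}\}$ is homogeneous, so some vertex of $X$ is not uniform on it. By (a), each vertex of $X$ plays this role for at most two values of $i$. Hence $r\le2|X|+1$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
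The parameter $\alpha^*$ does not increase when we pass to an induced subgraph, so by shrinking we may assume that $G$ is prime. It suffices to decide, for each $k\le N$, whether $\chi_w(G)\le k$.

Apply Theorem~\ref{thm:red} until the graph is elementary or has at most eight vertices. This takes fewer than $|V(G)|$ rounds. The weights stay polynomially bounded, because we can answer no as soon as one of them exceeds $k$. We keep the name $G$ for the resulting prime graph.

If $G$ has at most eight vertices, then WVC is an integer program with a bounded number of variables, one for each stable set. We solve it with Lenstra's algorithm \cite{Len}. If $G$ is perfect, we use \cite{GLS}. Otherwise we compute a quotient $T$ of $G$. If $T$ has more than eight vertices and $\ov T$ has a signing, then Theorem~\ref{thm:match} gives $\theta_w(\ov G)=\chi_w(G)$.

In the remaining case, Theorem~\ref{thm:str} shows that $T$ has at most eight vertices or $O(\alpha^*(G)^3)$ vertices. Apply Lemma~\ref{lem:quot} to $\ov G$ and $\ov T$. It expresses $\chi_w(G)$ as the optimum of an integer program with one variable for each clique of $\ov T$. Lenstra's algorithm solves this program within the stated time.

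Each reduction above was proved by an explicit conversion of colorings or covers, so an optimal coloring is obtained within the same time bound.
\end{proof}

\section{VC for $(H,O_s)$-free graphs}

It remains to prove Theorem~\ref{thm:dich}. The \emph{net} is a triangle with three disjoint pendant edges. Its complement, the \emph{sun}, consists of a triangle $abc$ and three pairwise non-adjacent vertices with neighborhoods $\{a,c\}$, $\{b,c\}$ and $\{a,b\}$.

\begin{lemma}\label{lem:hard}
VC is $NP$-hard for ($C_4$, sun, $O_6$)-free graphs.
\end{lemma}
\begin{proof}
It is $NP$-complete to decide whether the edges of a tripartite graph, with given parts $U_1,U_2,U_3$, can be partitioned into triangles \cite{Col}. Identify the vertices with distinct integers. Orient the edges from $U_1$ to $U_2$, from $U_2$ to $U_3$, and from $U_3$ to $U_1$. We may assume that each vertex has equal indegree and outdegree, since otherwise the answer is no.

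For $i\le3$, let $X_i$ be the set of arcs leaving $U_i$. Let each of $X_4$ and $X_5$ contain, for every $v\in U_1$, as many new loops at $v$ as the outdegree of $v$. With indices modulo~$5$, the heads of $X_i$ and the tails of $X_{i+1}$ form the same multiset. In particular, the five sets have a common size $k$. Define a graph $G$ on their disjoint union. Each $X_i$ is a clique, and $x\in X_i$ is adjacent to $y\in X_{i+1}$ when the head of $x$ is larger than the tail of $y$. There are no other edges.

In a $k$-coloring, each color class has one element $x_i$ in each $X_i$, and the head of $x_i$ is at most the tail of $x_{i+1}$. Summing over the classes shows that equality always holds. So $x_1,x_2,x_3$ form a triangle. Conversely, a partition into triangles gives a $k$-coloring, by adding to each triangle two loops at its vertex in $U_1$.

As $G$ is covered by five cliques, it is $O_6$-free. An induced $C_4$ misses some $X_i$ and has no clique cutset, so it lies in two consecutive sets. This is impossible, because the neighborhoods between those sets are nested.

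Suppose that $G$ contains a sun. Two vertices of its triangle $abc$, say $a$ and $b$, lie in the same $X_i$. The vertices with neighborhoods $\{a,c\}$ and $\{b,c\}$ then lie one in $X_{i-1}$ and one in $X_{i+1}$. This forces $c\in X_i$. The sixth vertex must therefore lie in $X_{i-1}\cup X_{i+1}$ too, so it is adjacent to one of those two vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The first statement follows from Theorem~\ref{thm:main}. Suppose that $H$ is not an induced subgraph of the bull. If $\ov H$ contains $\ov{C_4}$ or the net, then Lemma~\ref{lem:hard} applies.

Suppose that $\ov H$ contains $K_{1,3}$, $K_4$, $K_4$ minus an edge, $C_4$ or $C_5$. Here a standard argument applies. Vertex cover is $NP$-hard for graphs of maximum degree three \cite{GJS}. Subdividing an edge twice raises the vertex cover number by exactly one, so we may also assume that the girth is at least nine. The line graph $L$ of such a graph contains none of the five listed graphs, and its clique cover number equals the vertex cover number of the original graph. As $\ov L$ is $(H,O_4)$-free, hardness follows.

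In the remaining case, $\ov H$ has no $C_4$, $\ov{C_4}$ or $C_5$. So it can be partitioned into a maximal clique $K$ and a stable set $S$ \cite{FH}. Since $\ov H$ has no isolated vertex and no $K_4$, we have $|K|\in\{2,3\}$. Each vertex of $S$ has exactly one neighbor in $K$, because $K$ is maximal and there is no $K_4$ minus an edge. These neighbors are distinct, because there is no $K_{1,3}$. As $\ov H$ is not the net, it is an induced subgraph of the bull. Then so is $H$, a contradiction.
\end{proof}

\subsection*{Concluding remarks}

By complementation, Theorem~\ref{thm:main} gives polynomial algorithms for the weighted clique cover problem in (bull, odd antihole)-free graphs and in (bull, $K_s$)-free graphs. The latter extends the matching algorithm for triangle-free graphs to every fixed clique number.

Theorem~\ref{thm:dich} also applies to any graph $H$ after its universal vertices are deleted. Hence, unless $P=NP$, VC can be polynomial for $(H,O_s)$-free graphs for all $s$ only if $H$ is obtained from an induced subgraph of the bull by adding universal vertices. We do not know whether this condition is sufficient.

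\end{document}
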